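\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vre}{\varepsilon}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\supp{\operatorname{supp}}
\newcommand\vol{\operatorname{vol}}
\newcommand\reg{\operatorname{reg}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\SL{\operatorname{SL}}
\newcommand\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Lattice actions on homogeneous varieties]{A short proof of the
ergodic theorems for lattice actions on homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the maximal, mean, pointwise and quantitative
ergodic theorems of Gorodnik and Nevo for a lattice acting on a homogeneous
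variety $H\backslash G$. The main simplification is an asymptotic expansion
for the volumes of skew balls in $H$ which holds uniformly in the skewing
parameters. With it, the three theorems concerning exponential volume growth
follow from a single inequality. The quantitative statements no longer
require subanalytic functions, and at most one derivative is needed.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Lattice orbits and duality}

Let $\Gamma$ be a lattice in a Lie group $G$, and let $H$ be a closed
subgroup. The space $X=H\backslash G$ usually carries no finite
$\Gamma$-invariant measure. Nevertheless, Gorodnik and Nevo \cite{GN} showed
that for a large class of algebraic groups the sums
$\sum_{\gamma\in\Gamma_t}\phi(x\gamma)$ over balls $\Gamma_t\subset\Gamma$,
suitably normalized, obey ergodic theorems, often with a rate of convergence.
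Their method is the duality between the action of $\Gamma$ on $X$ and the
action of $H$ on $Y=G/\Gamma$.

Duality leads to averages over the skew balls $H\cap uG_tv^{-1}$, and much of
the work in \cite{GN} is caused by the lack of an estimate for their volumes
which is uniform in $u$ and $v$; the question is left open at the end of
\cite[\S10]{GN}. We prove such an estimate directly from resolution of
singularities, and use it to give a shorter proof of all the main theorems
of that paper.

\subsection{Statement of the results}

Throughout, $H\subset G\subset\SL_d(\RR)$ are almost algebraic groups, that
is, they have finite index in the real points of their Zariski closures. The
group $G$ is connected, $H$ is noncompact (as in \cite[\S8]{GN}), and $\Gamma$
is a lattice in $G$. Let $P$ be either a norm on $\Mat_d(\RR)$ or a
homogeneous polynomial of positive degree which is positive away from $0$.
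We write $k$ for its degree of homogeneity, and put
$$
G_t=\{g\in G:\log P(g)\le t\},\qquad H_t=H\cap G_t,\qquad
\Gamma_t=\Gamma\cap G_t.
$$
Let $\rho$ be a left Haar measure on $H$. By Theorem \ref{th:volume} below,
$\rho(H_t)$ is asymptotic to a positive multiple of $V(t):=e^{at}t^b$, for
some $a\in\mathbb Q_{\ge0}$ and $b\in\ZZ_{\ge0}$. The operators to be studied
are
$$
\lambda_t\phi(x)=\frac1{V(t)}\sum_{\gamma\in\Gamma_t}\phi(x\gamma),
\qquad x\in X,\quad t\ge1.
$$

Fix a smooth positive measure on $X$. The letter $D$ denotes an arbitrary
compact domain in $X$, namely the closure of a relatively compact open set
with null boundary. The space $L^p_l(D)$ consists of the real functions
supported in $D$ whose derivatives of order at most $l$ belong to $L^p$, and
$L^p(D)=L^p_0(D)$. For any function on $X$, the norm $\|\cdot\|_{L^p(D)}$ is
that of its restriction to $D$.

A connected semisimple subgroup of $G$ has a \emph{strong spectral gap} if the
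representation of each of its simple factors on $L^2_0(Y)$ is isolated from
the trivial representation. Let $R$ be the largest closed connected normal
amenable subgroup of $H$, with Haar measure $\rho_R$. Following \cite{GN}, we
call $H$ \emph{non-amenably embedded} if
\begin{equation}\label{eq:NA}
\limsup_{t\to\infty}\frac{\log\rho_R(R\cap H_t)}{\log\rho(H_t)}<1.
\end{equation}
We shall use three spectral hypotheses, each with its own Sobolev order $l$:
\begin{enumerate}
\item[(a)] $G$ is semisimple and has a strong spectral gap ($l=1$);
\item[(b)] $H^0$ is semisimple and has a strong spectral gap ($l=0$);
\item[(c)] (a) holds and $H$ is non-amenably embedded ($l=0$).
\end{enumerate}
Finally, $H$ is of \emph{subexponential type} if its identity component $H^0$
is an almost direct product of a compact group and an abelian
$\RR$-diagonalisable group, and of \emph{exponential type} otherwise. (The
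dichotomy has to be read on $H^0$: the normalizer of the diagonal subgroup of
$\SL_2(\RR)$ has linear volume growth.) Each of (b) and (c) forces
exponential type.

\subsection{Polynomial normalization}

\begin{thm}\label{th:poly}
Assume that $H$ is of subexponential type and that $\Gamma$ is ergodic on $X$.
Then $a=0$, $b\ge1$, and there is a nonzero $G$-invariant measure $\nu$ on $X$
with the following properties.
\begin{enumerate}
\item[(i)] {\rm Maximal inequality.} For $1<p\le\infty$ and $\phi\in L^p(D)$,
$$
\Big\|\sup_{t\ge1}|\lambda_t\phi|\Big\|_{L^p(D)}\ll_{p,D}\|\phi\|_{L^p(D)}.
$$
\item[(ii)] {\rm Mean convergence.} For $1\le p<\infty$ and $\phi\in L^p(D)$,
we have $\lambda_t\phi\to\int_X\phi\,d\nu$ in $L^p(D)$.
\item[(iii)] {\rm Pointwise convergence.} For $\phi\in L^1(D)$, we have
$\lambda_t\phi\to\int_X\phi\,d\nu$ almost everywhere on $X$.
\item[(iv)] {\rm Rate of convergence.} If {\rm(a)} holds and $1<p<\infty$,
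then there is $\delta_p>0$ such that for $\phi\in L^p_1(D)$ and $t\ge1$,
$$
\Big\|\lambda_t\phi-\int_X\phi\,d\nu\Big\|_{L^p(D)}
\ll_{p,D}t^{-\delta_p}\|\phi\|_{L^p_1(D)}.
$$
\end{enumerate}
\end{thm}

This is \cite[Th.~1.1]{GN}, with a sharper form of (iv): one derivative
suffices, and the exponent $p$ is the same on both sides.

\subsection{Exponential normalization}

\begin{thm}\label{th:exp}
Assume that $H$ is of exponential type and that one of {\rm(a), (b), (c)}
holds, with the corresponding value of $l$. Then $a>0$, and there are measures
$\nu_x$, $x\in X$, with positive continuous densities, and linear functionals
$c_i(\cdot,x)$, $1\le i\le b$, with the following properties.
\begin{enumerate}
\item[(i)] {\rm Maximal inequality.} For $1<p\le\infty$ and
$\phi\in L^p_l(D)$,
$$
\Big\|\sup_{t\ge1}|\lambda_t\phi|\Big\|_{L^p(D)}\ll_{p,D}\|\phi\|_{L^p_l(D)}.
$$
\item[(ii)] {\rm Mean convergence.} For $1\le p<\infty$ and $\phi\in L^p(D)$,
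we have $\lambda_t\phi(x)\to\int_X\phi\,d\nu_x$ in $L^p(D)$.
\item[(iii)] {\rm Exponential maximal inequality.} For $1<p<\infty$ there is
$\delta_p>0$, independent of $D$, such that for $\phi\in L^p_l(D)$,
$$
\bigg\|\sup_{t\ge1}e^{\delta_pt}\Big|\lambda_t\phi(x)-\int_X\phi\,d\nu_x
-\sum_{i=1}^b\frac{c_i(\phi,x)}{t^i}\Big|\bigg\|_{L^p(D)}
\ll_{p,D}\|\phi\|_{L^p_l(D)}.
$$
\item[(iv)] {\rm Pointwise expansion.} For $1<p<\infty$, $\phi\in L^p_l(D)$
and almost every $x\in X$,
$$
\lambda_t\phi(x)=\int_X\phi\,d\nu_x+\sum_{i=1}^bc_i(\phi,x)t^{-i}
+O_{\phi,x}(e^{-\delta_pt}).
$$
\end{enumerate}
\end{thm}

Part (iv) covers $p=\infty$ as well, since $L^\infty_l(D)\subset L^2_l(D)$.
Case (a) contains \cite[Th.~1.2]{GN}, cases (b) and (c) contain
\cite[Th.~1.3]{GN}, and case (b) with $P$ a norm and $V(t)=e^{at}$ contains
\cite[Th.~1.4]{GN}. In the first two of these theorems the expansion (iv) is
obtained for nonnegative continuous subanalytic $\phi$, with an exponent
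depending on $\phi$ and $x$. These restrictions disappear here. We also do
not use irreducibility of $\Gamma$, or unimodularity of $H$ in (c).

Taking quotients gives the ratio theorem \cite[Th.~1.6]{GN}.

\begin{cor}
Let $\phi,\psi$ be as in Theorem \ref{th:poly}{\rm(iii)} (with $\nu_x=\nu$)
or Theorem \ref{th:exp}{\rm(iv)}, where $\psi\ge0$ and $\psi\neq0$. Then
$\lambda_t\phi(x)/\lambda_t\psi(x)$ converges to
$\int\phi\,d\nu_x/\int\psi\,d\nu_x$ for almost every $x$. In the second case
the error, for large $t$, is $O_{\phi,\psi,x}(t^{-1})$ if $b>0$ and
$O_{\phi,\psi,x}(e^{-\delta_pt})$ if $b=0$.
\end{cor}

\subsection{Comments on the method and on earlier work}

The proof has three ingredients, each with its own history.

\begin{itemize}
\item \emph{Duality.} The comparison of orbit sums with integrals over $H$
was used by Ledrappier \cite{Le} for the plane, and developed in general,
together with skew balls and the measures $\nu_x$, by Gorodnik and Weiss
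\cite{GW}. Its quantitative form, based on partitions of mesh $\vre$, is from
\cite{GN}, and the use of exponentially fine nets of times goes back to
\cite{MNS}. An effective version for individual orbits is given in \cite{LS}.
We keep these ideas, but discretize space and time in one step, and leave the
resulting error as a shift of the radius. No regularity of volumes enters at
this stage, and one proposition replaces the separate transfer theorems of
\cite{GN}.

\item \emph{Volumes.} Meromorphic continuation of integrals by resolution of
singularities is classical \cite{At}. Resolution was applied to the volumes of
balls for a fixed polynomial or smooth height in \cite{BO,CT,GNbook}, and we
follow the scheme of \cite{CT}. For semisimple groups, arbitrary norms were
treated by the Cartan decomposition in \cite{GW,Ma}, with a power saving in
\cite{Ma} when $b=0$. Our observation is that continuation slightly past the
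first pole requires only a Lipschitz bound for $P$. Hence one resolution,
depending on $H$ alone, serves for all skew balls and all norms. This replaces
the averaged regularity estimates and the subanalytic integrals of
\cite[\S8]{GN}, as well as the appeal to \cite{Ma}.

\item \emph{Spectral estimates.} We treat (a), (b) and (c) by the same tool,
Nevo's combination of spectral transfer with the Kunze--Stein inequality
\cite{N1}. Case (b) is his argument. In case (a) we add a standard
mollification. In case (c) we add Herz's majorization \cite{He}, and a
division into near and far parts taken from \cite[\S9.4]{GN}. Interpolation of
Sobolev spaces, estimates of the Harish-Chandra function, and quantitative
pointwise theorems on $Y$ are not needed.
\end{itemize}

Apart from textbook material, we quote only Hironaka's theorem, the two
spectral facts just mentioned, and Tempelman's ergodic theorem. All of them
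underlie \cite{GN} as well, and each is stated where it is used. No result of
\cite{GN} is assumed. We do not consider the axiomatic statements for general
locally compact groups through which the proof in \cite{GN} passes.

\subsection{Organization of the paper}

Section \ref{sec:notation} fixes notation. Sections \ref{sec:duality},
\ref{sec:volume} and \ref{sec:spectral} contain the three ingredients, and
Section \ref{sec:proof} combines them.

\section{Basic notation}\label{sec:notation}

Implied constants may depend on $G,H,\Gamma,P$, on $p$, and on the compact
sets in use. The exponents $\eta,\kappa,\delta_p$ never depend on these
compact sets. Functions are taken to be Borel.

\subsection{Skew balls}

For $u,v\in G$ let
$$
H_t[u,v]=\{h\in H:\log P(u^{-1}hv)\le t\}.
$$
Let $\|\cdot\|$ be the Euclidean norm on $\Mat_d(\RR)$, so that
$P\asymp\|\cdot\|^k$.

\begin{lem}\label{l:lip}
For every compact $\Omega\subset G$ there is an integer $c\ge1$ such that for
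all $g\in G$ and $u,v,u',v'\in\Omega$,
\begin{align*}
|\log P(u^{-1}gv)-\log P(g)|&\le c,\\
|\log P(u^{-1}gv)-\log P(u'^{-1}gv')|&\le c\,(\|u-u'\|+\|v-v'\|).
\end{align*}
\end{lem}

\begin{proof}
By homogeneity we may replace $g$ by $g/\|g\|$. All the matrices involved then
lie in a fixed compact subset of $\Mat_d(\RR)\setminus\{0\}$, on which
$\log P$ is bounded and Lipschitz.
\end{proof}

\subsection{Functions on $X$, $G$ and $Y$}\label{sec:lift}

Let $m$ be the Haar measure on the unimodular group $G$ which induces the
invariant probability measure $\mu$ on $Y$. For a function $F$ on $G$ or $Y$,
put $\|F\|_{p,0}=\|F\|_p$ and $\|F\|_{p,1}=\|F\|_p+\sum_i\|Z_iF\|_p$, where
$\{Z_i\}$ is a basis of the Lie algebra of $G$, acting by differentiation of
left translations. For compactly supported $f$ on $G$ define
$$
f^H(Hg)=\int_Hf(h^{-1}g)\,d\rho(h),\qquad
f^\Gamma(g\Gamma)=\sum_{\gamma\in\Gamma}f(g\gamma).
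$$
Then $\int_Yf^\Gamma d\mu=\int_Gf\,dm$.

Given $D$, fix a nonnegative $\theta\in C_c^\infty(G)$ with $\theta^H=1$ on
$D$. (Start with $\theta_0\ge0$ such that $\theta_0^H>0$ on $D$, and multiply
it by a smooth nonnegative function on $X$ equal to $1/\theta_0^H$ on $D$.)
Put $\Omega=\supp\theta$, and take $c$ from Lemma \ref{l:lip}, large enough
that $\rho(H_c)>0$. The \emph{lift} of a function $\phi$ supported in $D$ is
$$
f(g)=\theta(g)\phi(Hg),\qquad\text{so that}\quad f^H=\phi.
$$
The map $G\to X$ is a submersion, and it sends $\theta m$ to a measure whose
density is smooth and positive on $D$. The map $\Omega\to Y$ has bounded
multiplicity. Hence, for $l\in\{0,1\}$,
\begin{equation}\label{eq:norms}
\begin{aligned}
\|f\|_{p,l}&\ll\|\phi\|_{L^p_l(D)},&\qquad
\|\psi\|_{L^p(D)}&\ll\|\psi(H\,\cdot)\|_{L^p(\Omega)},\\
\|f_0^\Gamma\|_{p,l}&\ll\|f_0\|_{p,l},&
\|F(\cdot\,\Gamma)\|_{L^p(\Omega)}&\ll\|F\|_p,
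\end{aligned}
\end{equation}
for all $\psi$ on $X$, $F$ on $Y$, and $f_0$ supported in $\Omega$.

Since $l\le1$, the positive and negative parts of $\phi$ satisfy
$\|\phi^\pm\|_{L^p_l(D)}\ll\|\phi\|_{L^p_l(D)}$. It therefore suffices to
prove the theorems for $\phi\ge0$, which we assume from now on.

\section{The duality argument}\label{sec:duality}

For $u\in G$ we compare the two quantities
$$
S_t(u)=\sum_{\gamma\in\Gamma_t}\phi(Hu\gamma),\qquad
M_t(u)=\int_{G_t}\phi(Hug)\,dm(g).
$$
Writing $\phi=f^H$ and substituting $v=h^{-1}ug$, we obtain
\begin{equation}\label{eq:M}
M_t(u)=\int_Gf(v)\,\rho(H_t[u,v])\,dm(v).
\end{equation}

\subsection{Geometric comparison}

\begin{lem}\label{l:compare}
Let $f_0\ge0$ be compactly supported on $G$, and let $u\in G$. Suppose that
$B^-\subset H_t[u,v]\subset B^+$ whenever $f_0(v)\ne0$, where $B^\pm$ are
Borel subsets of $H$. Then
$$
\int_{B^-}f_0^\Gamma(h^{-1}u\Gamma)\,d\rho(h)
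\le\sum_{\gamma\in\Gamma_t}f_0^H(Hu\gamma)
\le\int_{B^+}f_0^\Gamma(h^{-1}u\Gamma)\,d\rho(h).
$$
\end{lem}

\begin{proof}
The three expressions are the integrals of
$(h,\gamma)\mapsto f_0(h^{-1}u\gamma)$ over $B^-\times\Gamma$,
$H\times\Gamma_t$ and $B^+\times\Gamma$. If $v=h^{-1}u\gamma$, then
$\gamma=u^{-1}hv$, so $\gamma\in\Gamma_t$ if and only if $h\in H_t[u,v]$.
Hence the three domains are nested where the integrand is nonzero.
\end{proof}

In particular, with $F=f^\Gamma$, Lemma \ref{l:lip} gives for $u\in\Omega$
\begin{equation}\label{eq:coarse}
\int_{H_{t-c}}F(h^{-1}u\Gamma)\,d\rho(h)\le S_t(u)
\le\int_{H_{t+c}}F(h^{-1}u\Gamma)\,d\rho(h).
\end{equation}
This is all the duality needed for Theorem \ref{th:poly}.

\subsection{Local analysis}

For a bounded Borel set $B\subset H$ and $F\in L^1(Y)$ put
$$
\Delta_BF(y)=\int_BF(h^{-1}y)\,d\rho(h)-\rho(B)\int_YF\,d\mu .
$$
Given $p$ and $l\in\{0,1\}$, let $E(t)$ be the least number such that
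\begin{equation}\label{eq:E}
\|\Delta_BF\|_p\le E(t)\|F\|_{p,l}
\quad\text{for all $F$ and all Borel $B\subset H_t$}.
\end{equation}

\begin{prop}\label{p:dual}
Let $N=2d^2+2$. For every integer $n\ge1$ and every $\vre\in(0,1)$ there is a
function $\mathcal E:\Omega\to[0,\infty]$ such that
$$
M_{t-5c\vre}(u)-\mathcal E(u)\le S_t(u)\le M_{t+5c\vre}(u)+\mathcal E(u)
$$
for all $u\in\Omega$ and $t\in[n,n+1]$, and
$$
\|\mathcal E\|_{L^p(\Omega)}\ll\vre^{-N}E(n+5c)\,\|\phi\|_{L^p_l(D)}.
$$
\end{prop}

\begin{proof}
Rescale a periodic smooth partition of unity on $\Mat_d(\RR)$ so that the
supports have diameter at most $\vre$ and the first derivatives are
$O(\vre^{-1})$. Let $\psi_1,\dots,\psi_J$ be the members whose supports meet
$\Omega$, so that $J\ll\vre^{-d^2}$. Choose $v_j\in\Omega\cap\supp\psi_j$, put
$f_j=\psi_jf$, and define
$$
\mathcal E(u)=\sum_{i,j=1}^J\ \sum_{\tau\in\vre\ZZ,\ |\tau-n|\le4c}
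\big|\Delta_{H_\tau[v_i,v_j]}f_j^\Gamma(u\Gamma)\big|.
$$
There are $O(\vre^{-2d^2-1})$ terms, each set $H_\tau[v_i,v_j]$ lies in
$H_{n+5c}$, and $\|f_j\|_{p,l}\ll\vre^{-1}\|f\|_{p,l}$. The norm bound now
follows from \eqref{eq:norms} and \eqref{eq:E}.

Given $u$ and $t$, choose $i$ with $\|u-v_i\|\le\vre$, and $\tau\in\vre\ZZ$
with $2c\vre\le\tau-t\le3c\vre$. By Lemma \ref{l:lip}, whenever $f_j(v)\ne0$,
$$
H_t[u,v]\subset H_\tau[v_i,v_j]\subset H_{t+5c\vre}[u,v].
$$
We apply Lemma \ref{l:compare} to each $f_j$ using the first inclusion, and
then \eqref{eq:M} using the second:
\begin{align*}
S_t(u)&\le\sum_j\int_{H_\tau[v_i,v_j]}f_j^\Gamma(h^{-1}u\Gamma)\,d\rho(h)\\
&\le\sum_j\rho(H_\tau[v_i,v_j])\int_Gf_j\,dm+\mathcal E(u)
\le M_{t+5c\vre}(u)+\mathcal E(u).
\end{align*}
For the lower bound take $2c\vre\le t-\tau\le3c\vre$, so that
$H_{t-5c\vre}[u,v]\subset H_\tau[v_i,v_j]\subset H_t[u,v]$, and argue in the
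same way.
\end{proof}

\section{Volume estimates}\label{sec:volume}

\subsection{A uniform expansion for skew balls}

\begin{thm}\label{th:volume}
There exist $a\in\mathbb Q_{\ge0}$ and $b\in\ZZ_{\ge0}$, not both zero,
$\eta>0$, and continuous functions $\Theta_0,\dots,\Theta_b$ on $G\times G$
with $\Theta_0>0$, such that
$$
\rho(H_t[u,v])=e^{at}\sum_{i=0}^b\Theta_i(u,v)\,t^{b-i}+O(e^{(a-\eta)t}),
$$
uniformly for $t\in\RR$ and for $u,v$ in any compact subset of $G$.
\end{thm}

\begin{proof}
Put $U(t)=\rho(H_t[u,v])$ and
$$
\zeta(s)=\int_HP(u^{-1}hv)^{-s}\,d\rho(h).
$$
If $\re s>0$ and this integral converges absolutely, then
$\int_\RR U(t)e^{-st}dt=\zeta(s)/s$ by Fubini's theorem. All estimates below
are uniform for $u,v$ in a compact set.

\smallskip\noindent
\emph{Step 1: coordinates at infinity.}
Let $q=\dim H$, and let $\mathbf H$ be the Zariski closure of $H$, a smooth
closed subvariety of the affine space $\Mat_d\subset\mathbb P^{d^2}$.
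Hironaka's theorem \cite{Hi}, over the field $\RR$, provides a smooth
projective variety $\mathbf M$ and a morphism from $\mathbf M$ onto the
closure of $\mathbf H$ in $\mathbb P^{d^2}$, which is an isomorphism over
$\mathbf H$, such that $\mathbf M\setminus\mathbf H$ is a divisor with simple
normal crossings. Thus around each real point of $\mathbf M$ there are real
coordinates $z_1,\dots,z_q$ in which this divisor is $\{z_1\cdots z_j=0\}$,
for some $j\ge0$.

The hyperplane at infinity pulls back to a divisor with the same support. The
measure $\rho$ is given by an algebraic $q$-form with neither zeros nor poles
on $\mathbf H$. So in a small enough chart the matrix $h$ and the measure have
the form
$$
h=z^{-\alpha}A(z),\qquad
d\rho=\Big|w_0(z)\,z^{-\beta}\prod_i\frac{dz_i}{z_i}\Big|.
$$
Here $A$ (matrix-valued) and $w_0$ are analytic and nowhere zero,
$\alpha,\beta\in\ZZ^q$, $\alpha_i>0$ for $i\le j$, and
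$(\alpha_i,\beta_i)=(0,-1)$ for $i>j$. We rescale so that the chart contains
$[-1,1]^q$.

Take a finite smooth partition of unity on the compact manifold
$\mathbf M(\RR)$, each member being supported in such a cube and positive at
its centre. Since $H$ is open and closed in $\mathbf H(\RR)$, each open
orthant of a cube either lies in $H$ or misses it. After changes of sign,
$\zeta(s)$ becomes a finite sum of integrals
\begin{equation}\label{eq:chart}
\int_{(0,1)^q}\Psi(z)\prod_{i=1}^qz_i^{e_i(s)}\frac{dz_i}{z_i},
\qquad
\begin{aligned}
e_i(s)&=k\alpha_is-\beta_i,\\
\Psi(z)&=w(z)\,P(u^{-1}A(z)v)^{-s},
\end{aligned}
\end{equation}
with $w\ge0$ smooth on $[0,1]^q$ and $w(0)>0$. The data $\alpha,\beta,A,w$
depend only on $H$ and $\rho$.

Let $a$ be the largest of the numbers $\beta_i/(k\alpha_i)$ with $\alpha_i>0$,
taken over all these integrals; there are such indices because $H$ is
noncompact. Then $\zeta(s)$ converges for $\re s>a$, and $\zeta(s)\to\infty$
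as $s$ decreases to $a$. Since $\rho(H)=\infty$, we have $a\ge0$.

\smallskip\noindent
\emph{Step 2: continuation past the first pole.}
For $|\re s-a|\le1$, the function $\Psi$ is bounded on $[0,1]^q$ and has
Lipschitz constant $O(1+|s|)$. Let $T_i$ be the operator which sets $z_i=0$.
These operators commute, and
$$
\Psi=\sum_{I\subset\{1,\dots,q\}}\Psi_I,\qquad
\Psi_I=\prod_{i\in I}(1-T_i)\prod_{i\notin I}T_i\,\Psi.
$$
The function $\Psi_I$ depends only on the $z_i$ with $i\in I$. For each such
$i$, the factor $1-T_i$ gives $|\Psi_I|\ll(1+|s|)z_i$. Using the smallest of
these coordinates, we get
$$
|\Psi_I(z)|\ll(1+|s|)\prod_{i\in I}z_i^{1/q}.
$$
Integrating out the other variables, we write \eqref{eq:chart} as
\begin{equation}\label{eq:cont}
\sum_I\ \prod_{i\notin I}\frac1{e_i(s)}\,
\int_{(0,1)^I}\Psi_I(z)\prod_{i\in I}z_i^{e_i(s)}\frac{dz_i}{z_i}.
\end{equation}
Choose $\eta\in(0,1/4)$ so small that in the half-plane $\re s\ge a-4\eta$ we
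have $\re e_i(s)\ge-1/(2q)$, and none of the functions $s$, $e_i(s)$ vanishes
except possibly at $s=a$. The integrals in \eqref{eq:cont} are then
holomorphic for $\re s>a-4\eta$, jointly continuous in $(s,u,v)$, and
$O(1+|s|)$ when also $\re s\le a+1$. Hence $\zeta(s)/s$ is meromorphic for
$\re s>a-4\eta$, its only pole is $s=a$, and
\begin{equation}\label{eq:strip}
\zeta(s)/s=O(1)\quad\text{for }\ a-3\eta\le\re s\le a+1,\ \ |s-a|\ge\eta.
\end{equation}

Let $b+1$ be the order of this pole; note that $b\ge1$ if $a=0$. By Lemma
\ref{l:lip}, changing $u,v$ changes $\zeta(s)$ by a bounded factor for real
$s\in(a,a+1)$. So $b$ does not depend on $u,v$. Define the $\Theta_i$ by
$$
W(t):=\operatorname*{Res}_{s=a}\frac{\zeta(s)e^{st}}s
=e^{at}\sum_{i=0}^b\Theta_i(u,v)\,t^{b-i}.
$$
They are continuous by Cauchy's formula, and $\Theta_0>0$ because $\zeta(s)>0$
for $s>a$.

\smallskip\noindent
\emph{Step 3: inversion.}
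For $t\le1$ both $U(t)$ and $W(t)$ are $O(e^{(a-\eta)t})$, since $U$ vanishes
near $-\infty$. Let $t\ge1$ and $\vre\in(0,1)$. Fix a smooth probability
density $\chi$ supported in $[-1,1]$, and let
$\chi_\vre(\tau)=\vre^{-1}\chi(\tau/\vre)$. The Laplace transform of
$\chi_\vre$ is entire, and is $O((1+\vre|s|)^{-2})$ in the strip of
\eqref{eq:strip}. Apply Laplace inversion to $U*\chi_\vre$ on the line
$\re s=a+1$, and move the line to $\re s=a-3\eta$. By \eqref{eq:strip},
$$
U*\chi_\vre(\tau)=W*\chi_\vre(\tau)+O(\vre^{-1}e^{(a-3\eta)\tau}),
\qquad\tau\in\RR.
$$
As $U$ is nondecreasing,
$U*\chi_\vre(t-\vre)\le U(t)\le U*\chi_\vre(t+\vre)$. Therefore
$$
U(t)=W(t)+O\big(\vre\,t^be^{at}+\vre^{-1}e^{(a-3\eta)t}\big),
$$
and the choice $\vre=e^{-2\eta t}$ completes the proof.
\end{proof}

\subsection{The type of growth}

\begin{lem}\label{l:type}
We have $a=0$ if and only if $H$ is of subexponential type. Under {\rm(b)} or
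{\rm(c)}, we have $a>0$.
\end{lem}

\begin{proof}
Suppose that $H^0$ is an almost direct product of a compact group and a
diagonalisable group $A$, which we may take to be closed. The eigenvalues of
an element of $A\cap G_t$ have product $1$, so the logarithms of their moduli
are $O(t)$ for $t\ge1$. Thus
$\rho(H_t)\ll\vol(A\cap G_{t+O(1)})\ll t^{\dim A}$, and $a=0$.

Otherwise, by the Levi decomposition, $H^0$ has a nontrivial unipotent radical
or a noncompact semisimple subgroup. In both cases it contains $\exp(\RR Z)$
for some nilpotent $Z\ne0$. For a small neighbourhood $O$ of $e$ in $H$, the
sets $\exp(jZ)O$, $j\ge1$, are disjoint and consist of matrices of norm
$O(j^d)$. Hence $a\ge1/(kd)$.

Finally, a noncompact semisimple group is not of subexponential type. And if
$H$ is of subexponential type, then $R=H^0$ has finite index in $H$, so that
$\rho_R(R\cap H_t)\asymp\rho(H_t)$ for large $t$ and \eqref{eq:NA} fails.
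\end{proof}

\section{Spectral estimates for algebraic subgroups}\label{sec:spectral}

\subsection{Two classical inequalities}

For a finite positive measure $\beta$ on a subgroup $L$ of $G$, write
$$
\pi(\beta)F(y)=\int F(g^{-1}y)\,d\beta(g),\qquad
\pi_0(\beta)F=\pi(\beta)\Big(F-\int_YF\,d\mu\Big).
$$
On any group $L$, let $\reg_L(\beta)$ denote left convolution by $\beta$ on
$L^2(L)$. Now let $L$ be a connected semisimple Lie group with finite centre,
and let $\beta$ have total mass $O(1)$.

The \emph{Kunze--Stein inequality} \cite{Co1} states that
$\|\reg_L(\beta)\|\ll_r\|\beta\|_{L^r(L)}$ for $1\le r<2$ and absolutely
continuous $\beta$. Taking $r=4/3$ gives
\begin{equation}\label{eq:KS}
\|\reg_L(\beta)\|\ll\|\beta\|_{L^\infty(L)}^{1/4}.
\end{equation}

If $L\subset G$ has a strong spectral gap, then for some even $j$ the $j$-th
tensor power of $L^2_0(Y)$ is contained in a multiple of the regular
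representation of $L$ (\cite{Co2,CHH}; see \cite[Ch.~5]{GNbook}). Jensen's
inequality, applied to
$\|\pi(\beta)F\|_2^2=\iint\langle\pi(g)F,\pi(g')F\rangle\,d\beta\,d\beta$ for
real $F\in L^2_0(Y)$, then gives the \emph{spectral transfer} bound
$\|\pi_0(\beta)\|_{2\to2}\ll\|\reg_L(\beta)\|^{1/j}$ of \cite{N1}. Here $\beta$
may be singular. The operator $\pi_0(\beta)$ has norm $O(1)$ on $L^1(Y)$ and on
$L^\infty(Y)$. By the Riesz--Thorin theorem, for $1<p<\infty$ there is
$\kappa_0>0$ with
\begin{equation}\label{eq:ST}
\|\pi_0(\beta)\|_{p\to p}\ll\|\reg_L(\beta)\|^{\kappa_0}.
\end{equation}

\subsection{Averages over subsets of $H_t$}

\begin{prop}\label{p:spectral}
Assume {\rm(a), (b)} or {\rm(c)}, with the corresponding $l$, and let
$1<p<\infty$. Then there is $\kappa>0$ such that $E(t)\ll V(t)^{1-\kappa}$ for
$t\ge1$.
\end{prop}

\begin{proof}
Let $B\subset H_t$. Splitting $B$ among the finitely many components of $H$
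and translating on the left, which changes $t$ by $O(1)$, we may assume that
$B\subset H^0$. The measure $\beta=\rho|_B/V(t)$ has mass $O(1)$, and
$\Delta_B=V(t)\pi_0(\beta)$. We must show that
$\|\pi_0(\beta)F\|_p\ll V(t)^{-\kappa}\|F\|_{p,l}$.

\smallskip\noindent
\emph{Case} (b). The density of $\beta$ on $H^0$ is at most $V(t)^{-1}$. Apply
\eqref{eq:KS} and \eqref{eq:ST} with $L=H^0$.

\smallskip\noindent
\emph{Case} (a). For $0<r\le1$, let $O_r\subset G$ be the exponential of the
ball of radius $r$ in the Lie algebra, and let $\psi$ be the uniform
probability density on $O_r$. Then $\|F-\pi(\psi)F\|_p\ll r\|F\|_{p,1}$. Left
invariance gives $\rho(H\cap gO_1)\le\rho(H\cap O_1^2)$ for all $g\in G$, so
the density of $\beta*\psi$ on $G$ satisfies
$$
\beta*\psi(g)=\frac1{V(t)}\int_B\psi(h^{-1}g)\,d\rho(h)
\ll\frac{r^{-\dim G}}{V(t)}.
$$
By \eqref{eq:KS} and \eqref{eq:ST}, applied to $\beta*\psi$ with $L=G$,
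$$
\|\pi_0(\beta)F\|_p\ll r\|F\|_{p,1}
+\big(r^{\dim G}V(t)\big)^{-\kappa_0/4}\|F\|_p.
$$
Take $r=V(t)^{-1/(2\dim G)}$.

\smallskip\noindent
\emph{Case} (c). The group $L=H^0/R$ is a quotient of a Levi subgroup of $H^0$,
so it is semisimple with finite centre. We normalize its Haar measure so that
$\rho$ decomposes into this measure and $\rho_R$. Let $\bar\beta$ be the image
of $\beta$ in $L$. Then
$$
\|\reg_G(\beta)\|=\|\reg_{H^0}(\beta)\|\le\|\reg_L(\bar\beta)\|.
$$
The equality holds because $L^2(G)$ is a multiple of the regular
representation of $H^0$. For the inequality, associate to
$\varphi\in L^2(H^0)$ the function
$\tilde\varphi(hR)=\|\varphi(h\,\cdot)\|_{L^2(R)}$. It has the same norm, and
$(\beta*\varphi)^\sim\le\bar\beta*\tilde\varphi$ by Minkowski's inequality.

The density of $\bar\beta$ is at most $\sigma_t/V(t)$, where
$$
\sigma_t(hR)=\rho_R\{r\in R:hr\in H_t\}.
$$
By \eqref{eq:ST} for $G$ and \eqref{eq:KS} for $L$, it suffices to show that
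$\sup\sigma_t/V(t)$ decays exponentially in $t$.

Let $L=K\exp(\mathfrak a^+)K$ be a Cartan decomposition, and $\mathfrak b$ the
closed unit ball of $\mathfrak a$. Choose a compact symmetric set
$O\subset H^0$, containing $e$, whose image $\bar O$ contains
$K\exp(\mathfrak b)K$. Let $c'$ be the constant of Lemma \ref{l:lip} for $O$.
We bound $\sigma_t(s)$ in two ways, for $s\in K\exp(Z)K$ with
$Z\in\mathfrak a^+$.

First, $s$ has a preimage in $O^j$, where $j=\lfloor|Z|\rfloor+1$. By
\eqref{eq:NA} there is a fixed $a'\in(0,a)$ such that
\begin{equation}\label{eq:near}
\sigma_t(s)\le\rho_R(R\cap H_{t+c'j})\ll e^{a'(t+c'|Z|)}.
\end{equation}

Second, if $hr\in H_t$ and $o_1,o_2\in O$, then
$(o_1ho_2)(o_2^{-1}ro_2)\in H_{t+c'}$. Conjugation by $o_2$ multiplies $\rho_R$
by a factor bounded above and below. Hence $\sigma_t(s)\ll\sigma_{t+c'}(s')$
for all $s'\in\bar Os\bar O$, and integration over $s'$ gives
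$\sigma_t(s)\vol(\bar Os\bar O)\ll\rho(H_{t+c'})$. The set $\bar Os\bar O$
contains $K\exp(Z+\mathfrak b')K$, where $\mathfrak b'\subset\mathfrak b$ is a
fixed closed ball in the interior of $\mathfrak a^+$. In Cartan coordinates
the Haar density is $\prod_{\alpha>0}\sinh\alpha$, the positive roots being
counted with multiplicity. On $Z+\mathfrak b'$ it is
$\gg e^{\sum\alpha(Z)}\ge e^{\eta'|Z|}$, for a fixed $\eta'>0$. Thus
\begin{equation}\label{eq:far}
\sigma_t(s)\ll V(t)\,e^{-\eta'|Z|}.
\end{equation}

Choose $\vartheta>0$ with $a'(1+c'\vartheta)<a$. The required decay follows
from \eqref{eq:near} when $|Z|\le\vartheta t$, and from \eqref{eq:far} when
$|Z|>\vartheta t$.
\end{proof}

\section{Completion of the proofs}\label{sec:proof}

It is enough to prove almost everywhere statements on $D$, since $D$ may be
enlarged. By \eqref{eq:norms}, norm estimates and almost everywhere statements
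pass from $Y$ to $\Omega$, and from $\Omega$ to $D$.

\subsection{The limiting measures}

Let $x=Hu$. Inserting Theorem \ref{th:volume} into \eqref{eq:M}, we obtain,
uniformly for $t\in\RR$ and $u\in\Omega$,
\begin{equation}\label{eq:Mexp}
M_t(u)=e^{at}\sum_{i=0}^bc_i(\phi,x)\,t^{b-i}
+O\big(e^{(a-\eta)t}\|\phi\|_{L^1(D)}\big),
\end{equation}
where
$$
c_i(\phi,x)=\int_G\phi(Hv)\,\theta(v)\,\Theta_i(u,v)\,dm(v)
=O(\|\phi\|_{L^1(D)}).
$$
The left side of \eqref{eq:Mexp} depends only on $t$, $\phi$ and $x$, so the
coefficients do not depend on the choice of $u$, $D$ or $\theta$. Define
$\nu_x$ by $\int_X\phi\,d\nu_x=c_0(\phi,x)$. On $D$ this measure is the image
of $\theta\,\Theta_0(u,\cdot)\,m$ under the submersion $G\to X$. Hence it has
a positive continuous density.

\subsection{Proof of Theorem \ref{th:poly}}

By Lemma \ref{l:type} and Theorem \ref{th:volume}, $a=0$, $b\ge1$, and
$\rho(H_t)=Ct^b+O(t^{b-1})$ with $C>0$. Thus bounded shifts of $t$ do not
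affect leading terms, and Lemma \ref{l:lip} has three consequences. First,
$\Theta_0\equiv C$, so that $\nu_x=\nu$ is independent of $x$ and
$$
\int_X\phi\,d\nu=C\int_Gf\,dm=C\int_YF\,d\mu,\qquad F=f^\Gamma .
$$
Second, replacing $G_t$ by $G_tg$ does not change $\lim t^{-b}M_t$, so $\nu$
is $G$-invariant. Third, $\rho(H_th)/\rho(H_t)\to1$ for $h\in H$, so $H$ is
unimodular.

We use \emph{Tempelman's theorem} (\cite{Te}; see \cite[\S6]{N2}) in the
following form. Let a unimodular group $H$ act ergodically on a probability
space $(Y,\mu)$. Let $B_n$ be increasing compact sets of positive measure such
that $\rho(QB_nQ)\sim\rho(B_n)$ for every compact $Q\ni e$, and
$\rho(B_nB_n^{-1}\cup B_n^{-1}B_n)\ll\rho(B_n)$. Then for $F\in L^p(Y)$,
$1\le p<\infty$, the averages $\rho(B_n)^{-1}\int_{B_n}F(h^{-1}y)\,d\rho(h)$
converge to $\int F\,d\mu$ almost everywhere and in $L^p$. Their maximal
operator is bounded on $L^p(Y)$ for $1<p\le\infty$.

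The sets $B_n=H_n$, $n\ge c$, satisfy these hypotheses. Indeed,
$QH_nQ\subset H_{n+O(1)}$, and the bound $\|h^{-1}\|\ll\|h\|^{d-1}$ gives
$H_nH_n^{-1}\cup H_n^{-1}H_n\subset H_{dn+O(1)}$. Moreover, $H$ is ergodic on
$Y$ because $\Gamma$ is ergodic on $X$ \cite{Mo}. By \eqref{eq:coarse},
$t^{-b}S_t(u)$ lies between the averages of $F$ at $u\Gamma$ over
$H_{\lfloor t\rfloor-c}$ and over $H_{\lceil t\rceil+c}$, each multiplied by a
bounded factor tending to $C$. This proves (i), (ii) and (iii).

Finally, \eqref{eq:coarse} also gives
$$
\Big|\lambda_t\phi(Hu)-\int_X\phi\,d\nu\Big|
\ll\frac{\|F\|_1}{t}
+\frac{|\Delta_{H_{t-c}}F(u\Gamma)|+|\Delta_{H_{t+c}}F(u\Gamma)|}{t^b}.
$$
By Proposition \ref{p:spectral}, (iv) holds with $\delta_p=\min(1,b\kappa)$.
\qed

\subsection{Proof of Theorem \ref{th:exp}}

By Lemma \ref{l:type}, $a>0$. We begin with (iii). Put
$$
\mathcal R_t(x)=\lambda_t\phi(x)-\sum_{i=0}^bc_i(\phi,x)\,t^{-i}.
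$$
For $t\in[n,n+1]$, $\vre\in(0,1)$ and $u\in\Omega$, formula \eqref{eq:Mexp}
shows that
$$
\frac{M_{t\pm5c\vre}(u)}{V(t)}=\sum_{i=0}^bc_i(\phi,Hu)\,t^{-i}
+O\big((\vre+e^{-\eta n})\|\phi\|_{L^1(D)}\big).
$$
By Proposition \ref{p:spectral}, $E(n+5c)\ll e^{-a\kappa n}V(n)$. Hence
Proposition \ref{p:dual} yields
$$
\Big\|\sup_{n\le t\le n+1}|\mathcal R_t|\Big\|_{L^p(D)}
\ll\big(\vre+e^{-\eta n}+\vre^{-N}e^{-a\kappa n}\big)\|\phi\|_{L^p_l(D)}.
$$
Take $\vre=e^{-a\kappa n/(N+1)}$ and $2\delta_p=\min\{\eta,a\kappa/(N+1)\}$.
The right side is then $O(e^{-2\delta_pn}\|\phi\|_{L^p_l(D)})$. Multiplying by
$e^{\delta_p(n+1)}$ and summing over $n\ge1$, we obtain (iii).

In particular the supremum in (iii) is finite almost everywhere, which is
(iv). Since $c_i(\phi,x)=O(\|\phi\|_{L^1(D)})$ on $D$, (iii) also implies (i)
for $p<\infty$. The upper bound in \eqref{eq:coarse} and Minkowski's
inequality give
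$$
\|\lambda_t\phi\|_{L^p(D)}\ll\|\phi\|_{L^p(D)}\qquad
(t\ge1,\ 1\le p\le\infty),
$$
which proves (i) for $p=\infty$. The same bound reduces (ii) to the dense set
of smooth functions supported in $D$. For those, (ii) follows from (iii) with
the exponent $p+1$. \qed

\end{document}
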